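\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\title{A Short Proof of Kirchberger's Theorem\\ for Generalized Signotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note we give a short proof of Kirchberger's theorem for generalized
signotopes, and hence for simple topological drawings of complete graphs.
The theorem is due to Bergold, Felsner, Scheucher, Schr\"oder, and Steiner.
Our proof rests on the observation that two disjoint sets have at most one
strong separator. Together with the pigeonhole principle, this forces a
minimal counterexample to have just four elements, and on four elements all
signs can be read off directly.
\end{abstract}

\section{Introduction}

A drawing of $K_n$ in the plane is a \emph{simple topological drawing} if its
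edges are simple curves and any two of them meet at most once, in a shared
endpoint or in a proper crossing. Three vertices of such a drawing span a
simple closed curve, so each ordered triple of vertices is either
counterclockwise or clockwise. Bergold, Felsner, Scheucher, Schr\"oder, and
Steiner~\cite{BFSSS} abstracted these orientations to \emph{generalized
signotopes}. Their main result extends the planar case of Kirchberger's
separation theorem to this setting.

We reprove their result from the definitions alone.
Section~\ref{sec:prelim} recalls generalized signotopes.
In Section~\ref{sec:kirchberger} we state the theorem, compare our argument
with the earlier one, and give the proof. Section~\ref{sec:discussion} relates
the argument to work on unique sink orientations.

\section{Preliminaries}
\label{sec:prelim}

Write $[n]=\{1,\dots,n\}$, and write $[n]_3$ for the set of ordered triples of
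distinct elements of $[n]$. A map $\chi\colon[n]_3\to\{+,-\}$ is
\emph{alternating} if swapping two arguments changes its value. A cyclic shift
of the arguments then leaves the value unchanged. An alternating map is a
\emph{generalized signotope} if, for all distinct $p,q,r,s\in[n]$, the sequence
\[
\chi(p,q,r),\quad \chi(p,q,s),\quad \chi(p,r,s),\quad \chi(q,r,s)
\]
is neither ${+}{-}{+}{-}$ nor ${-}{+}{-}{+}$. We call this sequence the
\emph{pattern} of $(p,q,r,s)$, and we call the two excluded patterns
\emph{forbidden}. The same structures appear in Knuth's book~\cite{Knuth} as
\emph{interior triple systems}. The triple orientations of any simple
topological drawing of $K_n$ form a generalized signotope
\cite[Proposition~1]{BFSSS}.

\section{Kirchberger's Theorem}
\label{sec:kirchberger}

Kirchberger~\cite{Kirchberger} showed that finitely many red and blue points
in $\mathbb{R}^d$ can be separated by a hyperplane as soon as any $d+2$ of them
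can. There are versions for pseudoline arrangements by Goodman and
Pollack~\cite{GP}, for complexes of oriented matroids by Hochst\"attler, Keip,
and Knauer~\cite{HKK}, and for pseudohalfplane hypergraphs by
Keszegh~\cite{Keszegh}.

For generalized signotopes the definitions of~\cite{BFSSS} are as follows.
A \emph{separator} of $A,B\subseteq[n]$ is an ordered pair $ij$ of distinct
elements of $A\cup B$ with
\[
\chi(i,j,x)=+ \ \text{ for } x\in A\setminus\{i,j\}
\qquad\text{and}\qquad
\chi(i,j,x)=- \ \text{ for } x\in B\setminus\{i,j\}.
\]
It is \emph{strong} if $i\in A$ and $j\in B$. The two sets are
\emph{(strongly) separable} if they have a (strong) separator.

\begin{theorem}[{\cite[Theorem~1]{BFSSS}}]
\label{thm:main}
Let $\chi$ be a generalized signotope on $[n]$, and let $A,B\subseteq[n]$ be
disjoint and non-empty. Suppose that $A\cap C$ and $B\cap C$ are separable for
each four-element set $C\subseteq A\cup B$. Then $A$ and $B$ have a strong
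separator, and it is unique.
\end{theorem}

Uniqueness is not part of the original statement. Disjointness is left
implicit in~\cite{BFSSS}; Section~\ref{sec:overlap} shows that nothing is lost
by assuming it.

The only earlier proof we know of is the one in~\cite{BFSSS}. It first lists
the separators of 28 sign patterns in two tables. With their help it settles
the cases $|A|=1$, $|A|=2$, and $|A|=3$ one after another, and then reduces
the case $|A|\ge4$ to these by a minimal counterexample. The statement of our
Step~3 is the one obtained there from the tables, and the case $|A|=1$ of
Step~1 is also noted there. The main simplification is Step~2, which replaces
the four cases and involves no signs at all. Its opening move, taking one
solution for each deleted element, is familiar from Radon's proof of Helly's
theorem~\cite{Radon}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We regard $A$ and $B$ as color classes. A pair $ij$ \emph{respects} $x$ if
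$x\in\{i,j\}$, or $x\in A$ and $\chi(i,j,x)=+$, or $x\in B$ and
$\chi(i,j,x)=-$. By a separator of a set $X\subseteq A\cup B$ we mean one of
$A\cap X$ and $B\cap X$, that is, a pair from $X$ that respects every element
of~$X$.

\medskip
\noindent\textbf{Step 1: No set has two strong separators.}
Suppose that $ab$ and $a'b'$ are distinct strong separators of the same set.
If $a=a'$, then $\chi(a,b,b')=\chi(a,b',b)=-$. If $b=b'$, then
$\chi(a,b,a')=\chi(a',b,a)=+$. Neither is possible for an alternating map.
So the four elements are distinct, and the pattern of $(a,b,a',b')$ is
\[
\chi(a,b,a')=+,\quad \chi(a,b,b')=-,\quad
\chi(a,a',b')=+,\quad \chi(b,a',b')=-,
\]
which is forbidden.

\medskip

It remains to prove existence. Take a counterexample for which $X=A\cup B$ is
as small as possible. Exchanging the colors only reverses the separators, so
we may assume $|A|\le|B|$. If $X=\{a,b\}$, then $ab$ is a strong separator,
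and if $X=\{a,b,b'\}$, then $ab$ or $ab'$ is one. Hence $|X|\ge4$.

\medskip
\noindent\textbf{Step 2: The set $X$ has exactly four elements.}
Suppose that $|X|\ge5$. The hypothesis of the theorem passes to subsets. So
whenever $x$ is not the only element of its color, $X\setminus\{x\}$ has a
strong separator $e_x$. We choose distinct elements $x,x'$ of the same color
and an element
\[
y\in B\setminus\bigl(\{x,x'\}\cup e_x\cup e_{x'}\bigr).
\]
This can be done as follows.
\begin{itemize}
\item If $|A|\ge2$, take $x,x'\in A$. At most two elements of $B$ are excluded,
and $|B|\ge3$.
\item If $|A|=1$, take $x\in B$ and let $x'$ be the element of $B$ in $e_x$.
At most three elements of $B$ are excluded, and $|B|\ge4$.
\end{itemize}
The pair $e_y$ has only one element of each color, so it misses one of $x,x'$,
say $x$. Now $e_x$ and $e_y$ both avoid $x$ and $y$. Thus both are strong
separators of $X\setminus\{x,y\}$, and Step~1 gives $e_x=e_y$. This pair
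respects all of $X\setminus\{x\}$ and all of $X\setminus\{y\}$. It is
therefore a strong separator of $X$, a contradiction.

\medskip
\noindent\textbf{Step 3: The set $X$ has no separator at all.}
If $X=\{i,j,u,v\}$ and $ij$ or $ji$ is a separator, then
\begin{equation}
\label{eq:test}
\chi(i,j,u)=\chi(i,j,v)
\quad\Longleftrightarrow\quad
\text{$u$ and $v$ have the same color.}
\end{equation}
We show that every pair violates~\eqref{eq:test}. As $X$ has no strong
separator, a pair in $A\times B$ that respects one of the other two elements
cannot respect the second. This determines the signs.

Let $A=\{a\}$ and $B=\{b_1,b_2,b_3\}$, labeled so that $\chi(a,b_1,b_2)=+$.
Then $ab_2$ respects $b_1$, so $\chi(a,b_2,b_3)=+$. Then $ab_3$ respects
$b_2$, so $\chi(a,b_3,b_1)=+$. The pattern of $(a,b_1,b_2,b_3)$ begins with
${+}{-}{+}$, so $\chi(b_1,b_2,b_3)=+$. These are the signs of a triangle with
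$a$ inside. They are invariant under rotating $b_1,b_2,b_3$, so it suffices to
test $\{a,b_1\}$ and $\{b_1,b_2\}$. Both violate~\eqref{eq:test}, since
\[
\chi(a,b_1,b_2)\ne\chi(a,b_1,b_3)
\qquad\text{and}\qquad
\chi(b_1,b_2,a)=\chi(b_1,b_2,b_3).
\]

Let $A=\{a,a'\}$ and $B=\{b,b'\}$, labeled so that $\chi(a,b,a')=+$.
Then $ab$ respects $a'$, so $\chi(a,b,b')=+$. Then $ab'$ respects $b$, so
$\chi(a,b',a')=-$. Then $a'b'$ respects $a$, so $\chi(a',b',b)=+$.
These are the signs of a convex quadrilateral with vertices $a,b,a',b'$ in
counterclockwise order. Rotating the four vertices preserves the signs and
exchanges the colors, so it suffices to test $\{a,b\}$ and $\{a,a'\}$. Both
violate~\eqref{eq:test}, since
\[
\chi(a,b,a')=\chi(a,b,b')
\qquad\text{and}\qquad
\chi(a,a',b)\ne\chi(a,a',b').
\]

Thus $C=X$ contradicts the hypothesis of the theorem.
\end{proof}

\subsection{Intersecting Sets}
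\label{sec:overlap}

The wording of the theorem in~\cite{BFSSS} does not exclude that
$Z=A\cap B$ is non-empty. For completeness we check that a strong separator
exists then as well. One has to except the case that $A=B$ has one or three
elements, where the hypothesis is vacuous and there is no separator.

A separator of $A\cap C$ and $B\cap C$ must contain every element of
$Z\cap C$. So the hypothesis gives $|Z|\le2$. Put $s(u)=+$ for
$u\in A\setminus Z$ and $s(u)=-$ for $u\in B\setminus Z$.

If $Z=\{z,z'\}$, the hypothesis for the sets $\{z,z',u,v\}$ says that
$s(u)\chi(z,z',u)$ does not depend on $u$. Hence $zz'$ or $z'z$ is a strong
separator.

If $Z=\{z\}$, define a tournament on the other elements by $u\to v$ if
$\chi(z,u,v)=-s(u)s(v)$. When $zu$ or $uz$ separates $\{z,u,v,w\}$, we have
$s(v)\chi(z,u,v)=s(w)\chi(z,u,w)$, so $u$ is a source or a sink of
$\{u,v,w\}$. The tournament thus has no directed triangle, and so it has a
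source~$u$. A strong separator is $zu$ if $u\in B$, and $uz$ if $u\in A$.

\section{Discussion}
\label{sec:discussion}

We close by describing the picture behind the proof. For disjoint $A$ and $B$,
consider the \emph{grid} on $A\times B$, in which two pairs are adjacent if
they share an element. Direct an edge away from $ab$ if $ab$ does not respect
the new element of the neighboring pair. Since $\chi$ is alternating, each
edge receives exactly one direction, and the sinks are the strong separators.
Theorem~\ref{thm:main}, applied to all non-empty $A'\subseteq A$ and
$B'\subseteq B$, says that each subgrid $A'\times B'$ has exactly one sink.
So under its hypothesis we obtain a \emph{unique sink orientation} in the
sense of G\"artner, Morris, and R\"ust~\cite{GMR}.

Passing from colored configurations to grids is a known idea. Felsner,
G\"artner, and Tschirschnitz~\cite{FGT} use it for two-colored pseudoline
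arrangements, and Borzechowski et al.~\cite{BFGSSW} use it for colorful
tangents of point sets. Roch~\cite{Roch} treats signotopes whose color classes
are intervals, and proves the counterpart of Step~1 for them. The existence of
a sink is deduced there from an acyclicity property of signotopes. Generalized
signotopes lack this property: the two configurations in Step~3 give a
directed triangle and a directed four-cycle. Minimal orientations without a
unique sink were studied for cubes by Bosshard and G\"artner~\cite{BG}. None of
these results is needed in the proof above.

The uniqueness in Step~1 is a planar phenomenon. In $\mathbb{R}^3$, two point
sets can have many separating planes spanned by points of both colors. Our
argument therefore does not answer the following question.

\begin{question}
Let $r\ge4$, and let $\chi$ be an alternating sign map on $r$-tuples that
avoids the two alternating patterns on every $r+1$ elements. Does the analogue
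of the existence statement in Theorem~\ref{thm:main} hold, with
$(r-1)$-tuples as separators and with $|C|=r+1$?
\end{question}

\end{document}
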